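# The Multi-Shell Lipkin–Meshkov–Glick Model and the Modified Nested Bethe Ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the generalized Lipkin–Meshkov–Glick model, together with its solution by the modified algebraic Bethe ansatz, from $\mathfrak{gl}(2)$ to $\mathfrak{gl}(2n)$. The resulting fermion Hamiltonian couples $n$ two-level shells with independent level splittings in an arbitrary transverse field. We construct nested Bethe vectors for every highest weight and all values of the fields. The Bethe equations have an inhomogeneous term at each odd level. For the associated Gaudin-type chain of vector representations we prove that the Bethe vectors generically form a basis. We deduce that the whole spectrum of the fermion model, with multiplicities, is given by one equation for a Wronskian of hypergeometric functions. This holds under an explicit non-resonance condition, which covers the Hermitian regime whenever the level splittings have distinct non-zero absolute values.

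*Key words:* classical $r$-matrix; Gaudin-type model; nested Bethe ansatz; completeness

*2020 Mathematics Subject Classification:* 81R12; 82B23; 17B80

## 1 Introduction

The Lipkin–Meshkov–Glick (LMG) model [1] describes interacting fermions on two degenerate levels. Bethe ansatz solutions were found in [2, 3]. Skrypnyk [4] identified it as a one-spin Gaudin-type model with a non-skew-symmetric $r$-matrix, and generalized it to

$$\hat H=j_2(\hat S^1)^2+j_1(\hat S^2)^2+2\sqrt{j_2}\,k_1\hat S^1+2\sqrt{j_1}\,k_2\hat S^2+2\sqrt{j_1}\sqrt{j_2}\,k_3\hat S^3, \tag{1.1}$$

where $\hat S^\alpha$ represents the Pauli matrix $\sigma_\alpha$. The main theorem of [4] gives eigenvectors of (1.1) by the modified algebraic Bethe ansatz, apart from certain exceptional values of the field.

In this paper we obtain such a solution for any number $n$ of two-level shells. Let $\hat S^\alpha_{il}$ represent $E_{il}\otimes\sigma_\alpha\in\mathfrak{gl}(2n)$, where $i,l=1,\dots,n$ and $\sigma_0=1$. Our Hamiltonian is

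$$\begin{aligned}\hat H={}&\sum_{i,l}\Big(j_2\hat S^1_{il}\hat S^1_{li}+j_1\hat S^2_{il}\hat S^2_{li}+(j_1+j_2)\hat S^0_{il}\hat S^0_{li}+\sqrt{j_1}\sqrt{j_2}\,\operatorname{sgn}(i-l)\{\hat S^0_{il},\hat S^3_{li}\}\Big)\\&+2\sum_i\Big(\sqrt{j_2}\,k_1\hat S^1_{ii}+\sqrt{j_1}\,k_2\hat S^2_{ii}+\sqrt{j_1}\sqrt{j_2}\,\eta_i\hat S^3_{ii}\Big).\end{aligned} \tag{1.2}$$

Here $j_1j_2(j_1-j_2)\ne0$, and the $n+2$ field components $k_1,k_2,\eta_1,\dots,\eta_n$ are arbitrary. For $n=1$ and $\eta_1=k_3$ this is (1.1) plus a constant. Throughout we write

$$P(u)=(u+j_1)(u+j_2),\qquad \Delta=\sqrt{j_1-j_2},$$

$$\kappa_1=\frac{\mathrm ik_1}{\Delta},\qquad \kappa_2=\frac{k_2}{\Delta},\qquad \kappa=\kappa_1+\kappa_2,\qquad \phi(u)=\frac{\kappa_1}{u+j_1}+\frac{\kappa_2}{u+j_2}.$$

Fix a highest weight $\lambda=(\lambda_1,\dots,\lambda_{2n})$. The rapidities form $2n-1$ levels, encoded in polynomials $q_s(u)=\prod_k(u-v^{(s)}_k)$. Put $q_0=q_{2n}=1$ and $Z_s=u^{\lambda_s-\lambda_{s+1}}q_{s-1}q_{s+1}$. At the odd levels the number of rapidities is prescribed: $\deg q_{2i-1}=\deg Z_{2i-1}=:M_i$. The Bethe equations require, at each zero of $q_s$,

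$$\frac{q_s''}{q_s'}-\frac{Z_s'}{Z_s}-\phi+\frac{P'}{P}=\frac{(\kappa-M_i-1)^2-\eta_i^2}{4}\,\frac{Z_s}{Pq_s'},\qquad s=2i-1, \tag{1.3}$$

$$\frac{q_s''}{q_s'}-\frac{Z_s'}{Z_s}+\phi=0,\qquad s=2i. \tag{1.4}$$

The corresponding energy is

$$\begin{aligned}h={}&2(j_1+j_2)\sum_{i=1}^n\Big(\lambda_{2i-1}^2+\lambda_{2i}^2+(n+1-2i)(\lambda_{2i-1}+\lambda_{2i})\Big)\\&+2(\kappa_1j_2+\kappa_2j_1)\sum_{i=1}^n(\lambda_{2i-1}-\lambda_{2i})+4j_1j_2\sum_{s=1}^{2n-1}(\lambda_s-\lambda_{s+1})\sum_k\frac1{v_k^{(s)}}.\end{aligned} \tag{1.5}$$

We prove three results.

1. Theorem 5.3 constructs the Bethe vectors for every $n$, any number of spins, all highest weights and all fields. Its one-spin case with $n=1$ gives the eigenvectors and eigenvalues of [4].
2. Theorem 6.1 shows that, for vector representations at distinct points and generic $\eta_i$, the Bethe vectors form a basis.
3. Theorem 6.3 gives the characteristic polynomial of (1.2), for any number of fermions, through the solutions of a Wronskian equation. This form of the Bethe equations allows rapidities to collide and needs only the non-resonance condition (6.3).

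We close the introduction with the related work. The modified ansatz originates in [5]. For rank-one Gaudin-type chains it was developed in [6, 7], and for the full elliptic $r$-matrix in [8]. An operator equivalent to (1.1), and the completeness of its Bethe ansatz, were studied in [9]. Our Proposition 5.1 is this known rank-one step, reproved in the form we need.

In higher rank, the nested ansatz for non-skew-symmetric $r$-matrices [10, 11] assumes Cartan invariance, which fails for (1.2). The open Gaudin models of [12] have a pseudo-vacuum. For open spin chains with generic boundaries, nested inhomogeneous $T$–$Q$ relations for the eigenvalues were proposed in [13]. The closest construction of eigenvectors known to us is [14], where an ordinary outer step is combined with one inhomogeneous inner step for an $SU(3)$ chain. Here all $n$ shells carry an inhomogeneous term. Our completeness proofs adapt the asymptotic counting of [15], and the use of factorized differential operators and Wronski maps in [16, 17].

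Section 2 introduces the $r$-matrix and Section 3 its Lax algebra. Section 4 gives the fermion form of the model. Section 5 contains the Bethe ansatz and two examples, and Section 6 treats completeness. Section 7 lists open problems.

## 2 The $\mathfrak{gl}(2n)$-valued $r$-matrix and its shift element

Let $X^\alpha_{il}=E_{il}\otimes\sigma_\alpha$, $\alpha=0,1,2,3$. The dual basis for the form $\langle\xi,\zeta\rangle=\operatorname{tr}\xi\zeta$ is $\frac12X^\alpha_{li}$. Put

$$g_0=1,\qquad g_1(u)=\sqrt{u+j_2},\qquad g_2(u)=\sqrt{u+j_1},\qquad g_3=g_1g_2 .$$

Every value of the spectral parameter is taken together with a choice of these roots. We write the $r$-matrix as a linear operator on $\mathfrak{gl}(2n)$:

$$R_{uv}X^\alpha_{il}=w_\alpha(u,v)X^\alpha_{il}+\delta_{\alpha3}\frac{\operatorname{sgn}(i-l)}{g_3(u)}X^0_{il},\qquad w_\alpha(u,v)=\frac{g_\alpha(v)}{g_\alpha(u)(u-v)}. \tag{2.1}$$

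The shift element, in the sense of [18], is the linear functional $c_u$ whose only non-zero values on the basis are

$$c_u(X^1_{ii})=\frac{k_1}{g_2(u)g_3(u)},\qquad c_u(X^2_{ii})=\frac{k_2}{g_1(u)g_3(u)},\qquad c_u(X^3_{ii})=\frac{\eta_i}{g_3(u)}.$$

**Proposition 2.1.** *The generalized classical Yang–Baxter equation and the shift equation hold:*

$$[R_{uz}\xi,R_{vz}\zeta]=R_{vz}[R_{uv}\xi,\zeta]+R_{uz}[\xi,R_{vu}\zeta], \tag{2.2}$$

$$c_v([R_{uv}\xi,\zeta])+c_u([\xi,R_{vu}\zeta])=0. \tag{2.3}$$

*Proof.* We use the standard description of an $r$-matrix by a Lie algebra of functions. Let $\mathfrak A$ consist of the functions $F(z)=\sum_\alpha g_\alpha(z)F_\alpha(z)\otimes\sigma_\alpha$ with two properties. The $F_\alpha$ are rational $n\times n$ matrices, regular at $-j_1$ and $-j_2$. As $z\to\infty$ with $g_3\sim z$, the function $F$ has a limit of the form

$$\sum_{i,l}Y_{il}\big(X^3_{il}-\operatorname{sgn}(i-l)X^0_{il}\big).$$

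On the two eigenspaces of $\sigma_3$, such a limit is a pair of an upper and a lower triangular matrix with opposite diagonals. These pairs form a Lie algebra, so $\mathfrak A$ is a Lie algebra. If the $F_\alpha$ have no finite poles, the condition at infinity forces $F_1=F_2=F_3=0$, then $Y=0$, and so $F=0$.

The function $z\mapsto R_{uz}\xi$ belongs to $\mathfrak A$ and has the single pole $\xi/(u-z)$. The two sides of (2.2) are therefore elements of $\mathfrak A$ with the same principal parts, so they coincide.

Now put

$$\chi(F)=k_1\operatorname{tr}F_1(-j_1)+k_2\operatorname{tr}F_2(-j_2)-\sum_i\eta_iY_{ii}.$$

The value $F(-j_\alpha)$ commutes with $\sigma_\alpha$ for $\alpha=1,2$, and the limit at infinity is triangular. Hence $\chi$ vanishes on commutators. Since $c_u(\xi)=\chi(R_{u\,\cdot}\,\xi)$, applying $\chi$ to (2.2) gives (2.3). ∎

## 3 Lax algebra, generating function and one-spin model

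### 3.1 The general case

Place irreducible finite-dimensional $\mathfrak{gl}(2n)$-modules of highest weights $\lambda^a$ at distinct points $z_a\neq-j_1,-j_2$, $a=1,\dots,N$. Let $\mathcal V$ be their tensor product. The components of the Lax matrix are

$$\hat L_u(\xi)=\sum_{a}(R_{uz_a}\xi)^{(a)}+c_u(\xi).$$

By Proposition 2.1,

$$[\hat L_u(\xi),\hat L_v(\zeta)]=\hat L_v([R_{uv}\xi,\zeta])+\hat L_u([\xi,R_{vu}\zeta]). \tag{3.1}$$

The generating function of the quadratic Hamiltonians is

$$\hat\tau(u)=\frac14\sum_{\alpha,i,l}\hat L_u(X^\alpha_{il})\hat L_u(X^\alpha_{li}).$$

It commutes with the shell occupation numbers $\hat N_i=\sum_a(X^0_{ii})^{(a)}$. The relation $[\hat\tau(u),\hat\tau(v)]=0$ is proved in Corollary 6.2 and is not used before then.

### 3.2 The one-spin model

For one spin at $z=0$, the operators $g_3(u)\hat L_u(X^\alpha_{il})$, $\alpha=0,1,2,3$, are respectively

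$$\frac{g_3\hat S^0_{il}}u,\qquad \frac{\sqrt{j_2}\,g_2\hat S^1_{il}}u+\frac{k_1\delta_{il}}{g_2},\qquad \frac{\sqrt{j_1}\,g_1\hat S^2_{il}}u+\frac{k_2\delta_{il}}{g_1},$$

$$\frac{\sqrt{j_1}\sqrt{j_2}\,\hat S^3_{il}}u+\operatorname{sgn}(i-l)\hat S^0_{il}+\eta_i\delta_{il}.$$

Hence (1.2) equals $4\operatorname{res}_{u=0}P\hat\tau$. For several spins put

$$\hat H(z)=4\sum_a\operatorname{res}_{u=z_a}P(u)\hat\tau(u). \tag{3.2}$$

For small $z_a$ this is an integral over a fixed circle, so it is holomorphic at $z=0$. Its value there is (1.2) for the total spin.

## 4 Fermionization and the multi-shell LMG model

Let $c^\dagger_{a,i,\sigma}$, $c_{a,i,\sigma}$ be canonical fermion operators with $a=1,\dots,N$, $i=1,\dots,n$ and $\sigma=\pm$. Put

$$\hat S^\alpha_{il}=\sum_{a,\sigma,\sigma'}c^\dagger_{a,i,\sigma}(\sigma_\alpha)_{\sigma\sigma'}c_{a,l,\sigma'},\qquad \hat J^\pm_{il}=\sum_ac^\dagger_{a,i,\pm}c_{a,l,\mp}.$$

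Introduce the couplings

$$V=2(j_1-j_2),\quad W=-2(j_1+j_2),\quad \epsilon_i=4\sqrt{j_1}\sqrt{j_2}\,\eta_i,\quad b_1=2\sqrt{j_2}\,k_1,\quad b_2=2\sqrt{j_1}\,k_2 .$$

Then (1.2) becomes

$$\begin{aligned}\hat H={}&\sum_i\Big(\frac{\epsilon_i}2\hat S^3_{ii}+b_1\hat S^1_{ii}+b_2\hat S^2_{ii}\Big)-\frac V2\sum_{i,l}\big(\hat J^+_{il}\hat J^+_{li}+\hat J^-_{il}\hat J^-_{li}\big)\\&-\frac W2\sum_{i,l}\big(\hat J^+_{il}\hat J^-_{li}+\hat J^-_{il}\hat J^+_{li}+\hat S^0_{il}\hat S^0_{li}\big)+\frac{\sqrt{W^2-V^2}}4\sum_{i,l}\operatorname{sgn}(i-l)\{\hat S^0_{il},\hat S^3_{li}\}.\end{aligned} \tag{4.1}$$

The terms inside each shell form a generalized LMG Hamiltonian. The terms with $i\ne l$ exchange fermions between shells.

The last sum is anti-Hermitian. So (4.1) is Hermitian when $V,W,\epsilon_i,b_1,b_2$ are real and $|W|<|V|$. We call this the *Hermitian regime*. It includes the customary choice $W=0$. In this regime $\kappa_1,\kappa_2$ are real and the $\eta_i$ are imaginary.

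The states with one fermion for each $a$ form the module $(\mathbb C^{2n})^{\otimes N}$. Every irreducible component of the Fock space occurs in some tensor power of $\mathbb C^{2n}$, so these tensor powers contain all the energies.

## 5 Modified nested Bethe ansatz

### 5.1 One shell

Let $n=1$ and $\eta=\eta_1$. The matrices

$$\mathsf h(u)=\frac{\mathrm ig_1\sigma_1+g_2\sigma_2}{\Delta},\qquad \mathsf e(u),\ \mathsf f(u)=\frac12\Big(\sigma_3\pm\frac{\mathrm ig_2\sigma_1+g_1\sigma_2}{\Delta}\Big)$$

form a standard $\mathfrak{sl}(2)$ triple. Let $\mathsf h_a,\mathsf e_a,\mathsf f_a$ be the triple at $u=z_a$, acting on the $a$th spin. Let $\mathrm v$ be a non-zero vector annihilated by all $\mathsf e_a$. Put

$$K=\kappa+\sum_a\mathsf h_a,\qquad E(u)=\sum_a\frac{g_3(z_a)\mathsf e_a}{u-z_a},\qquad F(u)=\sum_a\frac{g_3(z_a)\mathsf f_a}{u-z_a}.$$

From (2.1) we obtain

$$\hat A(u):=\hat L_u(\mathsf h(u))=\sum_a\frac{\mathsf h_a}{u-z_a}+\phi(u),$$

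$$\hat B(u):=g_3\hat L_u(\mathsf f(u))=F(u)+\frac{\eta-K}2,\qquad \hat C(u):=g_3\hat L_u(\mathsf e(u))=E(u)+\frac{\eta+K}2 .$$

With the scalar $\nu=\hat L_u(\sigma_0)$,

$$\hat\tau=\frac{\nu^2}4+\frac{\hat T}{P},\qquad \hat T=\frac P4\hat A^2+\frac12\{\hat B,\hat C\}.$$

Let $Z(u)=\prod_a(u-z_a)^{\lambda^a_1-\lambda^a_2}$, $M=\deg Z$ and $q(u)=\prod_{k=1}^M(u-v_k)$. Define

$$A=\frac{Z'}Z+\phi,\qquad \Xi=\frac{\eta^2-(\kappa-M-1)^2}4,\qquad U=\frac{(PA-P')q'-Pq''-\Xi Z}{Pq}, \tag{5.1}$$

$$\theta=\frac{A^2}4-\frac{(PA)'}{2P}+\frac1{4P}-U. \tag{5.2}$$

As in [4, 6, 7], the Bethe vector is

$$\Phi(q)=\hat B_1(v_1)\cdots\hat B_M(v_M)\,\mathrm v,\qquad \hat B_k=\hat B+k-\tfrac12 .$$

**Proposition 5.1.** *Let the $v_k$ be distinct and different from the $z_a$. Suppose that $PU$ has no pole at any $v_k$, which is equation (1.3) multiplied by $P$. Then $\hat\tau(u)\Phi(q)=(\frac14\nu^2+\theta)\Phi(q)$.*

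*Proof.* The operators $b(u)=1+F(u)$ commute with each other. Put $\Pi=\prod_kb(v_k)\mathrm v$, and let $\Pi_k$ be the same product without $b(v_k)$. Define $\gamma$ on the spectrum of $K$ by

$$\gamma(\kappa-M)=1,\qquad \gamma(K+2)=\tfrac12(\eta-K-1)\gamma(K).$$

Expand $\Phi(q)$ by choosing in each factor either $F(v_k)$ or the diagonal part. Suppose that $r$ diagonal parts were chosen to the right of the $k$th factor. Then the diagonal part of that factor acts as $\frac12(\eta-\kappa+M-2r-1)$, which does not depend on $k$. Hence $\Phi(q)=\gamma(K)\Pi$.

We have $[E(u),F(u)]=K-(P\hat A)'$ and

$$\{\hat B,\hat C\}=\{E,F\}+E(\eta-K-1)+F(\eta+K-1)+\tfrac12(\eta^2-K^2).$$

Therefore $\hat T\gamma(K)=\gamma(K)\hat T_0$, where

$$\hat T_0(u)=\frac P4\hat A^2-\frac12(P\hat A)'+\frac14+b(u)\Big(E(u)+\frac{\eta^2-(K-1)^2}4\Big).$$

Put $\hat a=P\hat A-P'$. Partial fractions give

$$[\hat A(u),b(v)]=2\frac{b(u)-b(v)}{u-v},\qquad [E(u),b(v)]=K-2-\frac{\hat a(u)-\hat a(v)}{u-v},$$

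and $[K,b(v)]=2-2b(v)$. From these relations,

$$[\hat T_0(u),b(v)]=\frac{b(u)\hat a(v)-b(v)\hat a(u)}{u-v}+b(u)b(v)(K-2),$$

$$[[\hat T_0(u),b(v)],b(v')]=2\sum_{\text{cyclic}}\frac{P(u)b(v)b(v')}{(u-v)(u-v')}-2b(u)b(v)b(v'),$$

where the sum is over cyclic permutations of $u,v,v'$. Higher commutators vanish. Thus

$$\hat T_0(u)\Pi=\Big(P\theta-\Xi\frac Zq\Big)\Pi+\Xi\,b(u)\Pi+\sum_k\frac{(PA-P'-Pq''/q')(v_k)}{u-v_k}\,b(u)\Pi_k. \tag{5.3}$$

Since $\mathsf f_a^{\lambda_1^a-\lambda_2^a+1}=0$, the operator $Z(u)b(u)^{-1}$ is a monic polynomial in $u$ of degree $M$. Expand $Zb^{-1}/q$ in partial fractions and apply it to $b(u)\Pi$:

$$b(u)\Pi=\frac{Z(u)}{q(u)}\Pi-\sum_k\frac{Z(v_k)}{q'(v_k)(u-v_k)}\,b(u)\Pi_k.$$

After substitution in (5.3), the coefficient of $b(u)\Pi_k/(u-v_k)$ is $\operatorname{res}_{v_k}PU=0$. It remains to apply $\gamma(K)$. ∎

### 5.2 Removing one shell

Write $\mathfrak{gl}(2n)=\mathfrak n_-\oplus\mathfrak l\oplus\mathfrak n_+$, where $\mathfrak l=\mathfrak{gl}(2)\oplus\mathfrak{gl}(2n-2)$. The abelian subalgebras $\mathfrak n_+$ and $\mathfrak n_-$ are spanned by $X^\alpha_{1l}$ and $X^\alpha_{l1}$, respectively, with $l\ge2$. The operator $R_{uv}$ preserves the three summands, and $c_u$ vanishes on $\mathfrak n_\pm$.

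Choose dual bases $x_r,x^r$ of $\mathfrak l$, and dual bases $e_p$ of $\mathfrak n_+$ and $f_p$ of $\mathfrak n_-$. Repeated indices $r,p$ are summed. Put $\delta=\sum_{l\ge2}(X^0_{11}-X^0_{ll})$.

Let $\mathcal V^0\subset\mathcal V$ be the subspace annihilated by $\mathfrak n_+$. Take distinct points $t_1,\dots,t_m$, different from $z_a,-j_1,-j_2$. Define $\Psi:\mathcal V^0\otimes\mathfrak n_-^{\otimes m}\to\mathcal V$ by

$$\Psi(\mathrm w\otimes\xi_1\otimes\dots\otimes\xi_m)=\hat L_{t_1}(\xi_1)\cdots\hat L_{t_m}(\xi_m)\,\mathrm w .$$

The factors commute by (3.1). On the domain of $\Psi$ define, for $x\in\mathfrak l$,

$$\tilde L_u(x)=\hat L_u(x)+\sum_k\operatorname{ad}_k(R_{ut_k}x),$$

$$\tilde\tau(u)=\frac12\tilde L_u(x_r)\tilde L_u(x^r)-\Big(\partial_u+\frac{P'}{2P}\Big)\tilde L_u(\delta), \tag{5.4}$$

where $\operatorname{ad}_k$ acts on the $k$th copy of $\mathfrak n_-$.

**Proposition 5.2.** *If $\tilde\tau(u)\varphi=\Lambda(u)\varphi$ and $\operatorname{res}_{t_k}\Lambda=0$ for all $k$, then $\hat\tau(u)\Psi\varphi=\Lambda(u)\Psi\varphi$.*

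*Proof. Step 1: the operator $\tilde\tau$.* On $E_{il}\otimes\mathrm{Mat}_2$, the operator $R_{ut}$ acts by

$$\mathsf R^\varsigma_{ut}\sigma_\alpha=w_\alpha(u,t)\sigma_\alpha+\frac{\varsigma\,\delta_{\alpha3}}{g_3(u)},\qquad \varsigma=\operatorname{sgn}(i-l).$$

We have $(u-t)^2\sum_\alpha w_\alpha^2=\big(1+\frac{t+j_1}{u+j_1}\big)\big(1+\frac{t+j_2}{u+j_2}\big)$. Therefore

$$\sum_\alpha(\mathsf R^\varsigma_{ut}\sigma_\alpha)(\mathsf R^{-\varsigma}_{ut}\sigma_\alpha)=4\varpi+\frac{1-\varsigma^2}{P(u)},\qquad \varpi=-\Big(\partial_u+\frac{P'}{2P}\Big)\frac1{u-t}.$$

For $\xi\in\mathfrak n_-$ this gives

$$[R_{ut}e_p,R_{ut}f_p]=2\varpi\delta,\qquad [R_{ut}x^r,[R_{ut}x_r,\xi]]=\Big(2n\varpi+\frac1P\Big)\xi,\qquad [\delta,\xi]=-n\xi. \tag{5.5}$$

The first identity, with $t=z_a$, shows that $\hat\tau|_{\mathcal V^0}=\tilde\tau$ when $m=0$. The other two give

$$\tilde\tau(u)=\tilde\tau^{(k)}(u)+\operatorname{ad}_k(R_{ut_k}x_r)\tilde L^{(k)}_u(x^r)+\frac1{2P(u)}, \tag{5.6}$$

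where $(k)$ means that the point $t_k$ is omitted. In particular,

$$\Theta_k:=\operatorname{res}_{t_k}\tilde\tau=\operatorname{ad}_k(x_r)\tilde L^{(k)}_{t_k}(x^r).$$

*Step 2: one creation operator.* By (3.1) and invariance of the trace form,

$$2[\hat\tau(u),\hat L_t(\xi)]=\{\hat L_u(x^r),\hat L_t([R_{ut}x_r,\xi])\}+\{\hat L_u(f_p),\hat L_t([R_{ut}e_p,\xi])\}.$$

Move the creation operators to the left, using (3.1) and (5.5). The result is

$$[\hat\tau(u),\hat L_t(\xi)]=\hat L_t([R_{ut}x_r,\xi])\hat L_u(x^r)+\hat L_u(f_p)\hat L_t([R_{ut}e_p,\xi])+\frac{\hat L_t(\xi)}{2P(u)}+\frac12\hat L_u(\xi^*), \tag{5.7}$$

$$\xi^*=[x^r,R_{tu}[R_{ut}x_r,\xi]]+[R_{tu}[R_{ut}e_p,\xi],f_p].$$

We claim that $\xi^*=0$. Take $\xi=E_{l1}\otimes\sigma_\beta$, and note that $w_{3-\beta}(u,t)/g_3(t)=-w_\beta(t,u)/g_3(u)$. It follows that

$$\begin{aligned}J(\varsigma,\varsigma')&:=\sum_\alpha\sigma_\alpha\mathsf R^{\varsigma'}_{tu}\big((\mathsf R^\varsigma_{ut}\sigma_\alpha)\sigma_\beta\big)\\&=\Big(\Sigma_\beta+\frac{\varsigma\varsigma'\delta_{\beta3}}{g_3(u)g_3(t)}\Big)\sigma_\beta+\frac{w_\beta(t,u)}{g_3(u)}\big(\varsigma\sigma_3\sigma_\beta-\varsigma'\sigma_\beta\sigma_3\big).\end{aligned}$$

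Here $\Sigma_\beta=\sum_\alpha w_\alpha(u,t)w_{\alpha*\beta}(t,u)$, with $\sigma_\alpha\sigma_\beta\propto\sigma_{\alpha*\beta}$. The same computation with all matrix products reversed gives

$$\sum_\alpha\mathsf R^{\varsigma'}_{tu}\big(\sigma_\beta\,\mathsf R^\varsigma_{ut}\sigma_\alpha\big)\sigma_\alpha=J(-\varsigma',-\varsigma).$$

Multiplying out the matrix units, we find that the first term of $\xi^*$ is

$$\frac12E_{l1}\otimes\Big(J(-1,0)+\sum_{l'\ge2}J(\operatorname{sgn}(l'-l),1)\Big),$$

and that the second term is its negative. This proves the claim.

*Step 3: two creation operators.* Commute (5.7) with $\hat L_s(\zeta)$, where $\zeta\in\mathfrak n_-$. Use $[x^r,R_{su}\zeta]\otimes x_r=-f_p\otimes[e_p,R_{su}\zeta]$ and the commutativity of $\mathfrak n_-$. The two terms with spectral parameters $u$ and $t$ add up to

$$\hat L_u(f_p)\,\hat L_t\Big(\big[\,[R_{ut}e_p,R_{st}\zeta]-R_{ut}[e_p,R_{su}\zeta],\ \xi\big]\Big).$$

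Simplifying this by (2.2), we get

$$\begin{aligned}[[\hat\tau(u),\hat L_t(\xi)],\hat L_s(\zeta)]={}&\hat L_t([R_{ut}x_r,\xi])\,\hat L_s([R_{us}x^r,\zeta])\\&+\hat L_u(f_p)\Big(\hat L_s([R_{ts}[R_{ut}e_p,\xi],\zeta])+\hat L_t([R_{st}[R_{us}e_p,\zeta],\xi])\Big).\end{aligned} \tag{5.8}$$

The right side contains only creation operators, so higher commutators vanish.

*Step 4: the action on $\Psi$.* Move $\hat\tau(u)$ through the creation operators by (5.7) and (5.8). By (5.6), the terms without $\hat L_u(f_p)$ add up to $\Psi\tilde\tau(u)$. The remaining terms are

$$\sum_k\hat L_u(f_p)\,\Psi^{(k)}\tilde L^{(k)}_{t_k}([R_{ut_k}e_p,\xi_k])\Big(\mathrm w\otimes\bigotimes_{k'\ne k}\xi_{k'}\Big).$$

Since $[R_{ut_k}e_p,\xi_k]=-\langle R_{ut_k}e_p,[x_r,\xi_k]\rangle x^r$, the $k$th summand is a linear map applied after $\Theta_k$. By hypothesis $\Theta_k\varphi=0$. ∎

### 5.3 The spectrum and Bethe equations: the general case

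For several spins put

$$Z_s=q_{s-1}q_{s+1}\prod_a(u-z_a)^{\lambda^a_s-\lambda^a_{s+1}},\qquad \nu_i=\sum_a\frac{\lambda^a_{2i-1}+\lambda^a_{2i}}{u-z_a}+\frac{q'_{2i-2}}{q_{2i-2}}-\frac{q'_{2i}}{q_{2i}}.$$

A tuple $\mathbf q=(q_1,\dots,q_{2n-1})$ of monic polynomials is *admissible* if $\deg q_{2i-1}=\deg Z_{2i-1}$ for all $i$, and all rapidities are distinct and different from $z_a,-j_1,-j_2$. Let $A_i,U_i,\theta_i$ be the functions (5.1), (5.2) for $(q,Z,\eta)=(q_{2i-1},Z_{2i-1},\eta_i)$.

The Bethe vector is defined recursively. For $n=1$ it is $\Phi(q_1)$. For $n>1$ take the zeros of $q_2$ as the points $t_k$. As an $\mathfrak l$-module, $\mathcal V^0\otimes\mathfrak n_-^{\otimes m}=\mathcal V'\otimes\mathcal V''$, where:

- $\mathcal V'$ is the space of the one-shell model with field $\eta_1$, weights $(\lambda^a_1,\lambda^a_2)$ at $z_a$ and weights $(0,-1)$ at $t_k$;
- $\mathcal V''$ is the space of the $(n-1)$-shell model with fields $\eta_2,\dots,\eta_n$, weights $(\lambda^a_3,\dots,\lambda^a_{2n})$ at $z_a$ and vector representations at $t_k$.

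We set

$$\mathbb V(q_1,\dots,q_{2n-1})=\Psi\big(\Phi(q_1)\otimes\mathbb V(q_3,\dots,q_{2n-1})\big). \tag{5.9}$$

This vector has occupation numbers $N_i=\lim_{u\to\infty}u\,\nu_i(u)$.

**Theorem 5.3.** *Let the highest weights and the fields $k_1,k_2,\eta_1,\dots,\eta_n$ be arbitrary. If $\mathbf q$ is an admissible solution of (1.3), (1.4), then $\hat\tau(u)\mathbb V(\mathbf q)=\Lambda(u)\mathbb V(\mathbf q)$, where*

$$\Lambda=\sum_{i=1}^n\Big(\theta_i+\frac{\nu_i^2}4-(n+1-2i)\Big(\nu_i'+\frac{P'}{2P}\nu_i\Big)\Big). \tag{5.10}$$

*For one spin at $z=0$, the Hamiltonian (1.2) satisfies $\hat H\,\mathbb V(\mathbf q)=h\,\mathbb V(\mathbf q)$, with $h$ given by (1.5).*

*Proof.* We use induction on $n$, starting from Proposition 5.1. The restrictions of $R$ and $c$ to the two summands of $\mathfrak l$ are those of the one-shell and $(n-1)$-shell models. So the first term of (5.4) is the sum of their generating functions. Also, $\tilde L_u(\delta)$ is the scalar $(n-1)\nu_1-\sum_{i\ge2}\nu_i$. By Proposition 5.1 and the induction hypothesis, $\tilde\tau$ acts on the argument of $\Psi$ in (5.9) by the scalar (5.10).

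Let $t$ be a zero of $q_2$. In $\operatorname{res}_t\Lambda$ the terms containing $P'/P$ cancel. What remains is the constant Laurent coefficient at $t$ of

$$\frac{A_1+A_2+\nu_2-\nu_1}2-\frac{q_1'}{q_1}-\frac{q_3'}{q_3}=2\frac{q_2'}{q_2}-\frac{Z_2'}{Z_2}+\phi .$$

This is the left side of (1.4), so Proposition 5.2 applies.

For one spin, $h=4\operatorname{res}_0P\Lambda$. The term $(PA_i)'$ has no residue, and

$$\operatorname{res}_0PU_i=j_1j_2(\lambda_{2i-1}-\lambda_{2i})\frac{q_{2i-1}'(0)}{q_{2i-1}(0)},$$

$$\operatorname{res}_0\big(P\nu_i'+\tfrac12P'\nu_i\big)=-\tfrac12(j_1+j_2)(\lambda_{2i-1}+\lambda_{2i}).$$

Combining these with $\operatorname{res}_0P(A_i^2+\nu_i^2)$ and using $q_s'(0)/q_s(0)=-\sum_k1/v_k^{(s)}$ gives (1.5). ∎

### 5.4 Example: $n=1$ case

Take $\lambda=(N,0)$ and $\eta_1=k_3$, and put $k_\pm=\kappa\pm k_3$. The coefficient on the right of (1.3) becomes $\frac14(k_+-N-1)(k_--N-1)$, and

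$$h=2N\Big((j_1+j_2)N+\frac{\mathrm ik_1j_2+k_2j_1}{\sqrt{j_1-j_2}}+2j_1j_2\sum_k\frac1{v_k}\Big).$$

This is the first family of solutions in [4]. The substitution $\Delta\to-\Delta$ gives the second. No value of $k_\pm$ has to be excluded.

### 5.5 Example: $n=2$, $N=2$ case

Take $\lambda=(1,1,0,0)$, $N_1=N_2=1$ and $k_1=k_2=0$. Each level has one rapidity; write $t=v^{(2)}$. The Bethe equations reduce to

$$\eta_i^2\big(v^{(2i-1)}-t\big)^2=4P(t),\qquad \frac1t+\frac1{t-v^{(1)}}+\frac1{t-v^{(3)}}=0.$$

Hence $4P(t)=(\eta_1\pm\eta_2)^2t^2$. Formula (1.5) gives

$$h=8(j_1+j_2)+\frac{4j_1j_2}{t}=6(j_1+j_2)\pm2\sqrt{(j_1-j_2)^2+j_1j_2(\eta_1\pm\eta_2)^2},$$

with independent signs.

These four values can be checked directly. In this sector $\hat H-6(j_1+j_2)$ splits into two $2\times2$ blocks. The first has diagonal entries $\pm2\sqrt{j_1j_2}(\eta_1+\eta_2)$ and both off-diagonal entries equal to $2(j_1-j_2)$. The second has diagonal entries $\pm2\sqrt{j_1j_2}(\eta_1-\eta_2)$ and off-diagonal entries $-2(j_1+j_2)\pm4\sqrt{j_1j_2}$. Their eigenvalues agree with the formula above.

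## 6 Completeness

In this section $\mathcal V=(\mathbb C^{2n})^{\otimes N}$.

### 6.1 The basis of Bethe vectors

**Theorem 6.1.** *Fix $j_1,j_2,k_1,k_2$ and distinct points $z_a\ne-j_1,-j_2$. For all $\eta\in\mathbb C^n$ outside an algebraic hypersurface, equations (1.3), (1.4) have $(2n)^N$ admissible solutions whose Bethe vectors form a basis of $\mathcal V$. Their eigenvalues $\Lambda(u)$ are pairwise distinct.*

*Proof.* Put $\eta_i=2\mu_i/\varepsilon$, with $\mu$ generic and $\varepsilon$ small. To each site $a$ assign a shell $p\in\{1,\dots,n\}$ and a number $\omega=\pm\mu_p$. There are $(2n)^N$ assignments.

*The solutions.* Near $z_a$ place one rapidity of level $2p-1$. For each $i<p$ also place two rapidities of level $2i-1$ and one of level $2i$. Write each of them as $z_a+\varepsilon g_3(z_a)x$. Let $t_i$ be the $x$-coordinate at level $2i$, and put $t_0=0$. Let $\bar q_i(x)$ be the monic polynomial whose zeros are the coordinates at level $2i-1$. Put

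$$\bar Z_i=(x-t_{i-1})(x-t_i)\quad(i<p),\qquad \bar Z_p=x-t_{p-1}.$$

After multiplication by $\varepsilon g_3(z_a)$, the Bethe equations are holomorphic at $\varepsilon=0$, provided the coordinates near each site are distinct and non-zero. At $\varepsilon=0$ the sites decouple, and the equations become

$$\bar q_i\ \text{ divides }\ \bar Z_i\bar q_i''-\bar Z_i'\bar q_i'+\mu_i^2\bar Z_i^2,\qquad \frac{\bar q_i'(t_i)}{\bar q_i(t_i)}+\frac{\bar q_{i+1}'(t_i)}{\bar q_{i+1}(t_i)}=0. \tag{6.1}$$

For $i=p$ the first condition has two solutions, $\bar q_p=x-t_{p-1}+1/\omega$ with $\omega=\pm\mu_p$. For $i<p$, shift $x$ to a variable $y$ in which $\bar Z_i=y^2-\ell_i^2$, where $t_i-t_{i-1}=2\ell_i$. Write $\bar q_i=y^2+by+c$. Comparing coefficients shows that the divisibility condition with $b\ne0$ forces $b^2\in\{4\ell_i^2,4/\mu_i^2\}$. With $b=0$ it is equivalent to

$$\mu_i^2(c+\ell_i^2)^2+2(c+\ell_i^2)=4\ell_i^2 .$$

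Take $b=0$. Descending from $i=p-1$, the second condition in (6.1) gives $-2\ell_i/(c+\ell_i^2)=\omega$. Therefore

$$\ell_i=\frac{\omega}{\mu_i^2-\omega^2},\qquad \bar q_i=y^2-\frac{2\mu_i^2-\omega^2}{(\mu_i^2-\omega^2)^2},\qquad \frac{\bar q_i'(t_{i-1})}{\bar q_i(t_{i-1})}=-\frac{\bar q_i'(t_i)}{\bar q_i(t_i)}=\omega. \tag{6.2}$$

For generic $\mu$ all these coordinates are distinct and non-zero. Every nearby solution of (6.1) also has $b=0$, so the solution (6.2) is isolated. An isolated zero of a square holomorphic system persists under small perturbations. We thus obtain an admissible solution for all small $\varepsilon\ne0$.

*The vectors.* In shell $i$, the operator $\varepsilon\hat B_k(v)$ tends to $\mu_i+\sum\mathsf f/(x-t)$. The sum runs over the spins of that shell lying near the same $z_a$ as $v$. So the limit of $\varepsilon^{M_i}\Phi(q_{2i-1})$ is a tensor product over the sites.

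The factor with $i=p$ is $(\mu_p-\omega\mathsf f)\mathrm v$. A factor with $i<p$ lies in $\mathbb C^2\otimes(\mathbb C^2)^*$. By (6.2), its component of weight zero is

$$-\mu_i\omega\,(\mathsf f\otimes1-1\otimes\mathsf f)\,\mathrm v\otimes\mathrm v,$$

which is a non-zero $\mathfrak{sl}(2)$ singlet.

To leading order, a creation operator $\hat L_t(\xi)$ of level $2i$ acts as $\xi/(2\varepsilon g_3(z_a)\ell_i)$ on the spin at $t_{i-1}$. It contracts $\mathbb C^2$ with $(\mathbb C^2)^*$, and this contraction detects exactly the singlet component. By descending induction on $i$, a rescaling of $\mathbb V(\mathbf q)$ therefore tends to

$$\bigotimes_a\Big(\mathbf e_{p_a}\otimes\big(\mu_{p_a}-\omega_a\mathsf f(z_a)\big)\mathrm v_a\Big).$$

Here $\mathbf e_p$ is the standard basis of $\mathbb C^n$, and $\mathrm v_a$ spans the kernel of $\mathsf e(z_a)$. These limit vectors form a basis.

The eigenvalues are distinct because

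$$\operatorname{res}_{z_a}\Lambda=-\frac{q_1'(z_a)}{q_1(z_a)}+O(1)\sim-\frac{\omega_a}{\varepsilon g_3(z_a)}.$$

*Genericity.* By Chevalley's theorem, the set of $\eta$ for which the conclusion holds is constructible. It contains $2\mu/\varepsilon$ for generic $\mu$ and all small $\varepsilon$, so it is Zariski dense. Hence it contains a non-empty Zariski open set. ∎

**Corollary 6.2.**

*(i) For all parameters and all highest weights, $[\hat\tau(u),\hat\tau(v)]=0$.*

*(ii) At every point of the Hermitian regime, the Hamiltonian (4.1) has an orthonormal eigenbasis in $(\mathbb C^{2n})^{\otimes N}$ consisting of limits of normalized Bethe vectors.*

*Proof.* (i) For vector representations this follows from Theorem 6.1 and continuity. Merging points $z_a$ gives all polynomial representations. Adding a constant to all entries of some $\lambda^a$ changes $\hat\tau$ by a scalar.

(ii) For small real $z_a$ and $u$ we have $\hat L_u(\xi)^\dagger=\hat L_u(\xi^\dagger)$. So $\hat\tau(u)$ is Hermitian and the basis of Theorem 6.1 is orthogonal. Let $z\to0$, and let $\eta$ approach the given value through generic imaginary values. By compactness of the unitary group, a subsequence of the normalized bases converges. By (3.2), its limit diagonalizes $\hat H$. ∎

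### 6.2 The complete spectrum for arbitrary $N$

Fix occupation numbers with $N_1+\dots+N_n=N$. The corresponding sector of $\mathcal V$ has dimension

$$d=\frac{2^NN!}{N_1!\cdots N_n!}.$$

Assume that, for all choices of signs,

$$\eta_i\pm\kappa_1\pm\kappa_2\notin\mathbb Z,\qquad \eta_i\pm\eta_l\notin\mathbb Z\quad(i\ne l). \tag{6.3}$$

In the Hermitian regime this holds whenever the $|\epsilon_i|$ are non-zero and distinct.

Let $\mathcal F_i$ be the solution space of the hypergeometric equation

$$Pf''+\big(P'-P\phi-N_i(u+j_1)\big)f'+\frac{(N_i+\kappa-1)^2-\eta_i^2}4f=0 .$$

Its exponents are $0,\kappa_1$ at $-j_1$ and $0,\kappa_2+N_i$ at $-j_2$. Its growth exponents at infinity are $\rho_i^\pm=\frac12(N_i+\kappa-1\pm\eta_i)$. Put

$$\vartheta=(u+j_1)\partial_u,\qquad G=(u+j_1)^{(n-\kappa_1)/2}(u+j_2)^{(n-\kappa_2)/2}.$$

Let $\mathbf p=(p_1,\dots,p_n)\in\prod_i\mathbb P^{N_i}$ be a tuple of non-zero polynomials with $\deg p_i\le N_i$, each taken up to a scalar factor. Choose a basis $f_i^1,f_i^2$ of each $\mathcal F_i$. Let $\operatorname{Wr}(\mathbf p)$ be the Wronskian of the $2n$ functions $G\,p_i(\vartheta)f_i^{1,2}$, and let

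$$D_{\mathbf p}=\partial^{2n}+d_1\partial^{2n-1}+d_2\partial^{2n-2}+\cdots$$

be the monic differential operator that annihilates them.

**Theorem 6.3.** *Under condition (6.3), the equation*

$$\operatorname{Wr}(\mathbf p)=\mathrm{const}\cdot u^N \tag{6.4}$$

*has exactly $d$ solutions, counted with multiplicity. The characteristic polynomial of the Hamiltonian (1.2) in the given sector is $\prod_{\mathbf p}(E-h(\mathbf p))$. The product runs over these solutions with their multiplicities, and*

$$h(\mathbf p)=2N(N+2n-1)(j_1+j_2)-4\operatorname{res}_{u=0}P(u)d_2(u). \tag{6.5}$$

*Proof. Step 1: the Wronski map.* For generic parameters, a count of exponents shows that the Wronskian of the functions $p_i(\vartheta)f_i^{1,2}$ is $(u+j_\alpha)^{n\kappa_\alpha-n^2}$ times a holomorphic function near $-j_\alpha$. At infinity it is $O(u^{N+n\kappa-2n^2})$. Hence $\operatorname{Wr}(\mathbf p)$ is a polynomial of degree at most $N$. By continuity this holds for all parameters.

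The monodromy of a hypergeometric equation is irreducible if no sum of three local exponents, one from each singular point, is an integer. So (6.3) makes the $\mathcal F_i$ irreducible. They are pairwise non-isomorphic, because their monodromy eigenvalues at infinity differ.

The map $p_i(\vartheta)$ commutes with monodromy. It cannot annihilate $\mathcal F_i$, for then the monodromy at $-j_2$ would be trivial and $\mathcal F_i$ would be reducible. So it is injective, the $2n$ functions are linearly independent, and $\operatorname{Wr}(\mathbf p)\ne0$.

We obtain a morphism $\operatorname{Wr}:\prod_i\mathbb P^{N_i}\to\mathbb P^N$ that is quadratic in each $p_i$. The hyperplane class pulls back to the ample class $2(H_1+\dots+H_n)$, where $H_i$ is the hyperplane class of the $i$th factor. The morphism is therefore finite, of degree $2^N(H_1+\dots+H_n)^N=d$.

*Step 2: the differential operator of a Bethe solution.* In Steps 2–4, the points $z_a$ are distinct and $\kappa_1,\kappa_2,\eta$ are generic. Take one of the $d$ solutions from Theorem 6.1 that lie in our sector. Define

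$$\mathcal D_i=\partial^2-\Big(A_i-\frac{P'}P\Big)\partial+U_i,\qquad G_i=\frac{GP^{i-n}}{q_{2i}},\qquad D_i=G_i\mathcal D_iG_i^{-1},\qquad D=D_1\cdots D_n .$$

By (5.2),

$$D_i=(\partial-\gamma_i)^2-\theta_i-U_0,\qquad \gamma_i=\frac12\Big(\nu_i-(n+1-2i)\frac{P'}P\Big),$$

where $U_0$ depends only on $P$ and has poles only at $-j_1,-j_2$. Multiplying out $D$ gives $d_1=-\sum_a(u-z_a)^{-1}$ and

$$\frac12d_1^2+\frac{2n-1}2d_1'-d_2=\sum_i\Big(\gamma_i^2+\theta_i+U_0-2(n+1-2i)\gamma_i'\Big)=\Lambda+\Lambda_0 . \tag{6.6}$$

Here $\Lambda_0$ depends only on $n$ and $P$, and has poles only at $-j_1,-j_2$.

*Step 3: the solutions of $D$ are holomorphic away from $-j_1,-j_2$.* By (1.3), the coefficients of $D$ are regular at the odd-level rapidities.

Let $x$ be the local coordinate at a zero of $Z_{2i-1}$, and let $\mathcal O$ be the ring of holomorphic germs there. The exponents of $\mathcal D_i$ at this point are $0$ and $2$. By (5.1), $\mathcal D_iq_{2i-1}\in x\mathcal O$. So $q_{2i-1}$ can be corrected by an element of $x^3\mathcal O$ to a solution, and $\ker\mathcal D_i\subset\mathcal O$. This settles the points $z_a$, where only $D_1$ is singular.

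At a zero of $q_{2i}$, only $D_i$ and $D_{i+1}$ are singular. Write

$$\gamma_i=-\frac1{2x}+\gamma_i^0+\cdots,\qquad \gamma_{i+1}=\frac1{2x}+\gamma_{i+1}^0+\cdots,\qquad \theta_l=\frac3{4x^2}+\frac{r_l}x+\cdots\quad(l=i,i+1).$$

Then $\ker D_{i+1}\subset\mathcal O$, and substitution of power series gives

$$\ker D_i\subset\mathbb C\,(x^{-1}+\gamma_i^0-r_i)+x\mathcal O,\qquad D_{i+1}\mathcal O=\mathbb C\,(x^{-1}+\gamma^0_{i+1}+r_{i+1})+x\mathcal O .$$

By (6.6) and (1.4),

$$r_i+r_{i+1}+\gamma_{i+1}^0-\gamma_i^0=\operatorname{res}\Lambda=0.$$

So the two spaces on the right coincide. It follows that $\ker D_iD_{i+1}\subset\mathcal O$, and hence $\ker D\subset\mathcal O$.

*Step 4: $D=D_{\mathbf p}$ for some $\mathbf p$.* Put $\mathcal Y=G^{-1}\ker D$. At $x=u+j_\alpha=0$, the $i$th factor of $G^{-1}DG$ has exponents $i-n$ and $i-n+\kappa_\alpha$. Solve the factors successively from the left. Each step raises the order of a solution by two, while the exponents rise by one. So no logarithms appear, and $\mathcal Y\subset\mathcal O\oplus x^{\kappa_\alpha}\mathcal O$.

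The monodromy at $-j_\alpha$ thus has two eigenvalues and is diagonalizable. Let $s_\alpha$ be the involution with the same eigenspaces. The operator $s_1s_2+s_2s_1$ commutes with the monodromy group.

The factorization of $D$ filters $\mathcal Y$ with quotients isomorphic to $\ker\mathcal D_i$. The growth exponents of $\mathcal D_i$ at infinity are $\rho_i^\pm+\deg q_{2i}$. So $\ker\mathcal D_i$ has the same local monodromy eigenvalues as $\mathcal F_i$. An irreducible pair of $2\times2$ matrices is determined up to conjugacy by their eigenvalues and the trace of their product. Hence $\ker\mathcal D_i\cong\mathcal F_i$.

By (6.3), $s_1s_2+s_2s_1$ acts on these quotients by distinct scalars. Therefore $\mathcal Y=\bigoplus_i\iota_i(\mathcal F_i)$, with injective maps $\iota_i$ that commute with monodromy. The growth exponents of $\mathcal Y$ at infinity are the numbers $\rho_i^\pm$, which are distinct modulo $\mathbb Z$. So $\iota_i(\mathcal F_i)$ has growth exponents $\rho_i^\pm$.

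Let $f\in\mathcal F_i$ have exponent $\kappa_2+N_i$ at $-j_2$. Then $\vartheta^kf$ has exponent exactly $\kappa_2+N_i-k$. Choose $p_i$ of degree at most $N_i$ such that

$$(\iota_i-p_i(\vartheta))f\in(u+j_2)^{\kappa_2+N_i+1}\mathcal O .$$

Divide the Wronskian of the images of $f_i^1,f_i^2$ under $\iota_i-p_i(\vartheta)$ by the Wronskian of $f_i^1,f_i^2$. The quotient is entire and bounded, and it vanishes at $-j_2$. So it is zero. The map $\iota_i-p_i(\vartheta)$ therefore has a kernel, and it vanishes by irreducibility.

Thus $D=D_{\mathbf p}$. The formula for $d_1$ shows that $\operatorname{Wr}(\mathbf p)\propto\prod_a(u-z_a)$.

*Step 5: counting and continuity.* By (6.6), the $d$ Bethe solutions give distinct points $\mathbf p$, because their eigenvalues are distinct. By Step 1, they exhaust the fibre over $\prod_a(u-z_a)$. For generic parameters we therefore have, in our sector,

$$\det\big(E-\hat H(z)\big)=\prod_{\operatorname{Wr}(\mathbf p)\,\propto\,\prod_a(u-z_a)}\Big(E-4\sum_a\operatorname{res}_{z_a}P\big(\tfrac12d_1^2+\tfrac{2n-1}2d_1'-d_2\big)\Big).$$

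For small $z_a$, the sum of residues is an integral over a fixed circle. It is therefore continuous in $\mathbf p$ and in the parameters. On the domain (6.3), the Wronski maps form a proper family of finite morphisms of degree $d$. Their fibres, counted with multiplicity, vary continuously.

The identity thus extends to all parameters satisfying (6.3) and to $z=0$. There $d_1=-N/u$, which gives (6.5). ∎

## 7 Conclusion and discussion

We have extended the generalized LMG model and its modified Bethe ansatz to any number of shells. The Bethe vectors (5.9) are defined for all highest weights and fields, and they generically form a basis for the chain of vector representations. Under condition (6.3), equation (6.4) gives every energy of the fermion model with the correct multiplicity.

Two questions remain open. First, for a single spin of general highest weight we have not proved that the admissible solutions of (1.3), (1.4) already give a basis. Rapidities may collide, and individual Bethe vectors may vanish, when the points $z_a$ merge. Theorem 6.3 and Corollary 6.2 do not require this stronger statement.

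Second, at fields violating (6.3), Theorem 5.3 remains valid but the Wronskian may vanish identically. The complete spectrum is then obtained from (6.5) only as a limit. A direct description at these fields would be useful.
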